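\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\enc}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\title{Electronic Structure in the Lowest Excitations of an Ising Hamiltonian of Quadratic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-8ex}

\begin{abstract}
{\bf The known mappings of the full electronic structure problem onto the ground state of an Ising machine need exponentially many spins in the worst case. We show that quadratically many suffice if the transverse field is left on and the answer is read one level higher. For any electronic Hamiltonian with real integrals on $M$ spin orbitals, we construct a 2-local Ising Hamiltonian on $O(M^2)$ spins in a uniform transverse field. Its first $2^M$ excited levels are, after a known rescaling, the complete molecular spectrum, with no other level among them. In particular, its spectral gap gives the full configuration interaction ground energy. The number of spins does not depend on the accuracy, and the couplings are polynomially bounded affine functions of the integrals. No affine mapping can use $o(M^2)$ spins. Unless QMA is contained in AM, no efficient mapping can use the ground level instead. As a consequence, the first excited energy of the transverse-field Ising model is QMA-complete.}
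\end{abstract}

A wave function of electrons in $M$ spin orbitals has exponentially many amplitudes, and antisymmetry forces both signs to occur among them. The first fact limits exact diagonalization, and the second limits quantum Monte Carlo. An analog device can help only if the molecular Hamiltonian can be written in the interactions that the device provides, without an exponential cost reappearing in the translation.

Quantum annealers provide $H(s)=(1-s)H_B+sH_P$, with $H_B=-\sum_i\sigma_x^i$ and a programmable Ising Hamiltonian $H_P$. Xia, Bian and Kais \cite{XBK} showed how to obtain molecular energies from the ground states of a sequence of Hamiltonians $H_P$. They store amplitudes as multiplicities among $r$ copies of the qubit register. Their method has been run on hardware \cite{Streif,Copenhaver}, and exponential growth of its cost has been reported \cite{Streif}. We prove below that $r$ must be exponential even for non-interacting fragments. Later methods store each amplitude in binary, which is again exponential \cite{Teplukhin}, or use the annealer to optimize a restricted ansatz \cite{Genin}.

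A second line of work keeps the quantum terms of the device. Perturbative gadgets give molecular simulators of polynomial size, but they need couplers other than $\sigma_z\sigma_z$ \cite{Babbush}. With Ising couplings and transverse fields alone, one can reproduce the spectrum of any termwise \emph{stoquastic} local Hamiltonian, meaning one whose terms have no positive off-diagonal elements \cite{BH,CMP}. The recent molecular gadgets of Costa and Cervera Lierta \cite{Costa} also reproduce stoquastic targets, within the approximation of doubly occupied orbitals. The closest earlier result for general signs is due to Jordan, Gosset and Love \cite{JGL}, who place a Hamiltonian in one symmetry sector of a stoquastic one by adding a sign qubit. Together with \cite{BH}, this gives an Ising model that contains the desired levels. However, they are mixed with exponentially many unwanted levels, and there is no control over how many of these lie lower. Time evolution under the transverse-field Ising model is also known to be computationally universal \cite{Zheng,Werner}, but this does not locate the molecular levels either.

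Here we give a mapping that leaves exactly one unwanted level below the molecular spectrum, at a known energy. We start from
\begin{equation}
H=\sum_{i,j}h_{ij}a_i^\dagger a_j+\frac12\sum_{i,j,k,l}h_{ijkl}a_i^\dagger a_j^\dagger a_ka_l,
\qquad \sum|h_{ij}|+\frac12\sum|h_{ijkl}|\le\Lambda ,
\label{eq:H}
\end{equation}
where $H$ is Hermitian and the integrals are real. Its eigenvalues on Fock space are $E_1\le\dots\le E_{2^M}$. To put the $N$-electron states at the bottom, one first adds $3\Lambda(\sum_ia_i^\dagger a_i-N)^2$. This keeps the form (\ref{eq:H}) up to a constant and multiplies $\Lambda$ by $O(M^2)$.

For any accuracy $0<\epsilon\le\Lambda$ we construct, in polynomial time,
\begin{equation}
H_I=-\sum_{i=1}^n\sigma_x^i+H_P,\qquad
H_P=h'_0+\sum_ih'_i\sigma_z^i+\sum_{i<j}J'_{ij}\sigma_z^i\sigma_z^j,\qquad n=O(M^2).
\label{eq:HI}
\end{equation}
Up to a factor of two, this is the annealer Hamiltonian at $s=1/2$. Its eigenvalues $\lambda_0\le\lambda_1\le\cdots$ satisfy
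\begin{equation}
\Big|\frac{\lambda_k}{\kappa}-E_k\Big|\le\epsilon\quad(1\le k\le2^M),\qquad
\Big|\frac{\lambda_0}{\kappa}+5\Omega\Big|\le\epsilon,\qquad
\frac{\lambda_{2^M+1}}{\kappa}\ge\Omega-\epsilon .
\label{eq:main}
\end{equation}
The scale $\kappa>0$ and the offset $\Omega\ge4\Lambda$ are explicit and depend only on $M$, $\Lambda$ and $\epsilon$. The ground energy of the molecule is therefore
\begin{equation}
E_1=\frac{\lambda_1-\lambda_0}{\kappa}-5\Omega\pm2\epsilon .
\label{eq:gap}
\end{equation}
A single Ising Hamiltonian is used, with no iteration and no search over signs. It also reproduces the time evolution of the molecule, through an encoding that does not depend on the integrals.

The construction has four steps. First, we encode the wave function as a function on quadratic polynomials over $\F$. Second, we turn $H$ exactly into a classical random walk on these polynomials. Third, we write one step of the walk as a chain of single spin flips allowed by a 2-local Ising penalty. Fourth, we let the transverse field tunnel along these chains.

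For the first step, let $Q$ be the set of functions $q:\F^M\to\F$ of degree at most two. An element of $Q$ is specified by $O(M^2)$ bits. We map states by
\begin{equation}
\sum_x\psi_x\ket{x}\ \longrightarrow\ |Q|^{-1/2}\sum_{q\in Q}\Big(\sum_x(-1)^{q(x)}\psi_x\Big)\ket{q}.
\label{eq:enc}
\end{equation}
Under this encoding the Pauli operators, and the minus sign itself, become permutations of $Q$:
\begin{equation}
\sigma_x^i:\ q(x)\to q(x+e_i),\qquad \sigma_z^i:\ q(x)\to q(x)+x_i,\qquad -1:\ q(x)\to q(x)+1 .
\end{equation}
The constant term of $q$ acts as the sign qubit of \cite{JGL}. The other coefficients allow us to separate the encoded states from the unwanted ones. Consider the walk that adds to $q$ the product of two random affine functions. It has eigenvalue $1$ on the uniform state, exactly $1/2$ on the states (\ref{eq:enc}), and at most $1/4$ on their orthogonal complement. This walk is a version of the ``short code'' graph of Barak et al.\ \cite{Barak}, who introduced it, together with these eigenvectors, to study the Unique Games Conjecture. Our observation is that its second eigenspace can serve as Fock space, on which a small bias of the transition probabilities acts as $H$.

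The last two steps use a unary clock of the kind introduced by Kitaev \cite{Kitaev}. They restrict the transverse field by an Ising penalty, as in \cite{BH}. The result has the form
\begin{equation}
H_P=H_{\rm fixed}+\frac{\zeta}{\Lambda}\sum_{a,b}w_{ab}\,\frac{1-\sigma_z^{\mathsf A,a}}{2}\,\frac{1-\sigma_z^{\mathsf B,b}}{2},
\end{equation}
where $\zeta$ is a small parameter and $H_{\rm fixed}$ is the same for all molecules with given $M$, $\Lambda$ and $\epsilon$. The registers $\mathsf A$ and $\mathsf B$ have $O(1)$ spins for each pair of orbitals, and the $w_{ab}$ are fixed linear combinations of the integrals. In this way $O(M^4)$ integrals fit on $O(M^2)$ spins.

Equation (\ref{eq:main}) departs from the scheme of \cite{XBK} in two ways: the transverse field stays on, and the molecule appears above the ground level. Neither departure can be avoided, under standard assumptions. Electronic structure in a fixed basis is QMA-hard \cite{OGorman}. An efficient mapping to a low level of $H_P$ alone would then give QMA $\subseteq$ NP, and one to $\lambda_0$ would give QMA $\subseteq$ AM \cite{BDOT}. We also prove, with no complexity assumption, that a mapping affine in the integrals needs at least of order $M^2$ spins to cover all of (\ref{eq:H}) at accuracy $\Lambda/M^4$. If a purely classical target is required, $E_1$ can be read from the correlation length of a classical Ising model with $O(M^2)$ spins per layer.

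Estimating $\lambda_0$ for the transverse-field Ising model is StoqMA-complete \cite{BH}. Our mapping shows that estimating $\lambda_1$ is QMA-complete and that estimating the gap is QMA-hard. To our knowledge, neither statement was known for any class of stoquastic Hamiltonians.

The results are analytical, and complete proofs are in the Supplementary Material. The couplings are long-ranged, and their dynamic range is a polynomial of high degree, far beyond present hardware. We have not optimized it. The mapping also does not prepare the excited state, which is hard in the worst case. It does show that the entire molecular spectrum, with its fermionic signs, fits into the lowest excitations of an annealer's native Hamiltonian of quadratic size. Gap spectroscopy on such devices \cite{Yamada} is thus, in principle, a measurement of exact electronic energies in a finite basis.

\newpage
\begin{center}
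\LARGE{Supplementary Material}
\end{center}

\subsection*{Mapping between the Hamiltonian and a Random Walk}

We first construct a doubly stochastic matrix whose largest nontrivial singular values give the spectrum of $H$ exactly. Throughout, $M\ge2$, $\E$ is a uniform average, and $\|\cdot\|$ is the operator norm.

\medskip
{\bf Notation 1:} $Q$ is the $\F$-vector space of functions $q(x)=q_0+\sum_iq_ix_i+\sum_{i<j}q_{ij}x_ix_j$. We regard vectors indexed by $Q$ as functions on $Q$, and set
\[
(\enc\ket{x})(q)=|Q|^{-1/2}(-1)^{q(x)} .
\]
The functions $(-1)^{q(x)}$ are distinct nontrivial characters of the additive group $Q$. Hence $\enc$ is an isometry, and its image $\mathcal F$ is orthogonal to the constants. We write $\mathcal R$ for the orthogonal complement of $\mathcal F$ and the constants.

\medskip
{\bf Notation 2:} A \emph{real Pauli string} is an operator $P\ket{x}=(-1)^{s+v\cdot x}\ket{x+u}$, with $u,v\in\F^M$ and $s\in\F$. These operators form a group. We define a permutation $\pi_P$ of $Q$ and a permutation matrix $U_P$ by
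\[
(\pi_Pq)(x)=q(x+u)+v\cdot x+s,\qquad (U_Pf)(q)=f(\pi_Pq).
\]
Substitution gives $\pi_{PP'}=\pi_{P'}\circ\pi_P$.

\medskip
{\bf Theorem 1:} $U_P\enc=\enc P$. Also, $U_P$ fixes the constants and preserves $\mathcal R$.

{\bf Proof:} The first claim is the identity $(-1)^{(\pi_Pq)(x)}=(-1)^{s+v\cdot x}(-1)^{q(x+u)}$. A permutation matrix is orthogonal and fixes the constants. Since $U_P$ preserves $\mathcal F$, it preserves $\mathcal R$. $\square$

\medskip
{\bf Theorem 2} (cf.\ \cite{Barak}){\bf :} Let $(Rf)(q)=\E_{\ell,\ell'}f(q+\ell\ell')$, where $\ell$ and $\ell'$ are independent affine functions on $\F^M$. Then $R=1$ on the constants, $R=\frac12$ on $\mathcal F$, and $0\le R\le\frac14$ on $\mathcal R$.

{\bf Proof:} The characters $(-1)^{\vartheta(q)}$, where $\vartheta:Q\to\F$ is linear, are an orthogonal eigenbasis of $R$. The eigenvalue is $\E(-1)^{\vartheta(\ell\ell')}$. The average over $\ell'$ equals $1$ if $\ell$ is in the kernel of the symmetric bilinear form $(\ell,\ell')\mapsto\vartheta(\ell\ell')$, and $0$ otherwise. So the eigenvalue is $2^{-d}$, where $d$ is the rank of this form.

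The products $\ell\ell'$ span $Q$, so $d=0$ only for $\vartheta=0$. If $d=1$, then $\vartheta(\ell\ell')=\varphi(\ell)\varphi(\ell')$ for a nonzero linear functional $\varphi$. Since $\ell\cdot\ell=\ell\cdot1$ as functions, $\varphi(\ell)=\varphi(\ell)\varphi(1)$ for all $\ell$, and thus $\varphi(1)=1$. A linear functional on affine functions with $\varphi(1)=1$ is evaluation at some point $x$. Then $\vartheta(q)=q(x)$ on products, and hence on all of $Q$. Conversely, each evaluation has $d=1$. Every other character has $d\ge2$. $\square$

\medskip
{\bf Notation 3:} In the Jordan--Wigner representation,
\[
a_j^\dagger+a_j=\Big(\prod_{i<j}\sigma_z^i\Big)\sigma_x^j,\qquad
a_j^\dagger-a_j=\Big(\prod_{i<j}\sigma_z^i\Big)\sigma_x^j\sigma_z^j
\]
are real Pauli strings. We list these $2M$ operators as $\Gamma_\alpha$, and pad the list with identities until its length is the power of two in $(2M,4M]$. Expanding (\ref{eq:H}) gives
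\[
H=\sum c_{\alpha\beta\alpha'\beta'}\,\Gamma_\alpha\Gamma_\beta\Gamma_{\alpha'}\Gamma_{\beta'},\qquad \sum|c_{\alpha\beta\alpha'\beta'}|\le\Lambda ,
\]
with real coefficients linear in the integrals. For $a=(s,\alpha,\beta)$ and $b=(s',\alpha',\beta')$, where $s,s'\in\F$, put
\[
P_a=(-1)^s\Gamma_\alpha\Gamma_\beta,\qquad w_{ab}=\tfrac14(-1)^{s+s'}c_{\alpha\beta\alpha'\beta'} .
\]
The index $a$ is a bit string taking $K\le32M^2$ values. Summing over the sign bits gives
\begin{equation}
H=\sum_{a,b}w_{ab}P_aP_b,\qquad \sum_aP_a=0,\qquad \sum_{a,b}w_{ab}=0,\qquad \sum_{a,b}|w_{ab}|\le\Lambda .
\label{eq:w}
\end{equation}

{\bf Notation 4:} A \emph{label} is a string $\omega=(\ell,\ell',a,b,\mu)$ with $\mu\in\{0,1\}^2$. It has $m=O(M)$ bits, and every $m$-bit string is a label. Put $P_\omega=P_aP_b$ if $\mu=11$, and $P_\omega=1$ otherwise. Define the permutation $\Pi_\omega q=\pi_{P_\omega}(q+\ell\ell')$. For $0<g\le1/\Lambda$, define the walk
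\begin{equation}
(Wf)(q)=\E_\omega\,(1-gw_{ab})\,f(\Pi_\omega q).
\label{eq:W}
\end{equation}

{\bf Theorem 3:} We have
\begin{equation}
W\enc=W^T\enc=\enc\Big(\frac38-\frac{g}{8K^2}H\Big).
\label{eq:exact}
\end{equation}
In decreasing order, the singular values of $W$ are $1$, then $\frac38-\frac{gE_k}{8K^2}$ for $k=1,\dots,2^M$, and then numbers not exceeding $\frac14$.

{\bf Proof:} Averaging over $\ell,\ell',\mu$ and using $\sum w_{ab}=0$ gives $W=RZ$, where
\[
Z=\frac34+\frac1{4K^2}\sum_{a,b}(1-gw_{ab})\,U_{P_aP_b}.
\]
This is a convex combination of permutation matrices, so $\|Z\|\le1$. By Theorems 1 and 2, $R$ and $Z$ are block diagonal with respect to the constants, $\mathcal F$ and $\mathcal R$. On the constants $W=1$, and on $\mathcal R$ its norm is at most $\frac14$. On $\mathcal F$, Theorem 1 and (\ref{eq:w}) show that $Z$ acts as $\frac34-gH/(4K^2)$, while $R=\frac12$. This block of $W$ is symmetric, which gives (\ref{eq:exact}). Its eigenvalues lie in $(\frac14,\frac12)$ because $g\|H\|\le1$. $\square$

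\subsection*{Example:}

The mechanism can be seen by hand on the two-qubit form of the H$_2$ Hamiltonian used in \cite{XBK},
\[
H_0=g_1\sigma_z^1+g_2\sigma_z^2+g_3\sigma_z^1\sigma_z^2+g_4(\sigma_x^1\sigma_x^2+\sigma_y^1\sigma_y^2).
\]
With two variables, $Q$ consists of all $16$ truth tables $(q(00),q(01),q(10),q(11))$. The operator $\sigma_z^1$ flips the last two entries, $\sigma_x^1\sigma_x^2$ reverses the table, and $-1$ flips all four entries. The term $\sigma_y^1\sigma_y^2=-\sigma_x^1\sigma_z^1\sigma_x^2\sigma_z^2$ is also a real Pauli string. Absorbing signs into the strings, write $H_0=-\sum_jp_jP_j$ with $p_j\ge0$, and let $p=\sum_jp_j$.

For $J>8p$, the $16\times16$ symmetric matrix $-JR-\sum_jp_jU_{P_j}$ has no positive entry. By Theorems 1 and 2, its lowest level is $-J-p$. The next four levels are those of $H_0$ shifted by $-J/2$. The remaining eleven are at least $-J/4-p$, and so lie above them.

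\subsection*{Reducing the Walk to a 2-local Ising Hamiltonian}

We now realize each move $q\to\Pi_\omega q$ as a chain of single spin flips.

\medskip
{\bf Theorem 4:} There is a circuit of $O(M^2)$ NOT, CNOT and Toffoli gates, on $O(M^2)$ wires, that maps $(q,\omega,0)$ to $(\Pi_\omega q,\omega,0)$. The last register consists of ancillas.

{\bf Proof:} Adding $\ell\ell'$ takes one Toffoli gate for each pair of coefficients of $\ell$ and $\ell'$. Next, compute $\mu_1\mu_2$ in an ancilla and, controlled on it, add $s+s'$ to $q_0$. Then do the following for the indices $\alpha,\beta,\alpha',\beta'$ in turn.
\begin{enumerate}
\item If $\mu=11$, load the vectors $u,v$ of the indexed operator $\Gamma$ into ancillas. Each of the $O(M)$ possible index values needs an equality test and at most $2M$ CNOT gates, after which the test is undone.
\item Add $\sum_iq_iu_i+\sum_{i<j}q_{ij}u_iu_j$ to $q_0$. Then add $v_i+\sum_{j\ne i}q_{ij}u_j$ to each $q_i$, where $q_{ji}=q_{ij}$. This applies $\pi_\Gamma$, with $O(1)$ gates per monomial.
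\item Undo step 1.
\end{enumerate}
Finally, uncompute $\mu_1\mu_2$. Each stage has $O(M^2)$ gates. $\square$

\medskip
The circuit is a bijection, and it maps the strings with zero ancillas onto themselves. Its output ancillas are therefore zero if and only if its input ancillas are zero.

\medskip
{\bf Notation 5:} We describe each spin by the bit $(1-\sigma_z)/2$. A \emph{cell} $c$ has one bit $y_{c,\xi}$ for each of its possible values $\xi$. It \emph{holds} $\xi$ if only that bit is $1$, and it is \emph{blank} if all its bits are $0$. Put $o_c=\sum_\xi y_{c,\xi}$. We use three kinds of cells.
\begin{itemize}
\item Cut each wire at every gate that touches it. Each segment gets a cell with values $0,1$. The first and last segments give the \emph{input} and \emph{output} cells.
\item Each gate gets a cell whose values are its possible input strings $\xi$, at most eight in number. The value $\xi$ is \emph{compatible} only with the corresponding bit of $\xi$ in each incoming segment, and only with the corresponding output bit in each outgoing segment.
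\item Two \emph{pointer} cells $\mathsf A$ and $\mathsf B$ have $K$ values each. A value of $\mathsf A$ is compatible only with its own bits in the input cells of the label field $a$. The same holds for $\mathsf B$ and $b$.
\end{itemize}
No other pairs of cells are constrained.

\medskip
{\bf Notation 6:} We fix a schedule of steps $t=2,\dots,T-2$, each of which writes or erases one cell. Initially the set $F_1$ of input cells is occupied. The first four steps write $\mathsf A$, write $\mathsf B$, erase $\mathsf A$ and erase $\mathsf B$. Then, for each gate in order, we write the gate cell, erase its incoming segments, write its outgoing segments and erase the gate cell. Let $F_t$ be the set of occupied cells after step $t$. Then $F_{T-2}$ is the set of output cells, and consecutive steps act on different cells.

At each time $t=0,\dots,T$, every cell is declared \emph{full}, \emph{empty} or \emph{free}.
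\begin{itemize}
\item For $2\le t\le T-2$, the cell of step $t$ is free, the cells of $F_{t-1}\cap F_t$ are full, and the rest are empty.
\item At $t=1$ the input cells are full, and at $t=T-1$ the output cells are full. The rest are empty.
\item Times $0$ and $T$ are like times $1$ and $T-1$, except that the $m$ cells carrying the label are free. We call these two sets of cells $\mathcal L_0$ and $\mathcal L_T$. The input and output cells of the ancillas are called $\mathcal A_0$ and $\mathcal A_T$.
\end{itemize}
The time is stored in clock bits $\tau_1,\dots,\tau_T$ as $1^t0^{T-t}$. Put $\chi_t=\tau_t-\tau_{t+1}$, with $\tau_0=1$ and $\tau_{T+1}=0$. On valid clock strings, $\chi_t$ is the indicator of time $t$. The total number of spins is $n=O(M^2)$, and $m,K,T\le n$.

Define the quadratic polynomials
\begin{align}
\Phi_1&=\sum_{t=1}^{T-1}(1-\tau_t)\tau_{t+1}+\sum_c\sum_{\xi<\xi'}y_{c,\xi}\,y_{c,\xi'}+\sum_{\rm incompatible}y_{c,\xi}\,y_{c',\xi'},\\
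\Phi_2&=\sum_{t=0}^T\chi_t\Big[\sum_{c\ {\rm full\ at}\ t}(1-o_c)+\sum_{c\ {\rm empty\ at}\ t}o_c\Big]+\sum_{t\in\{0,T\}}\chi_t\sum_{c\in\mathcal A_t}y_{c,1},
\end{align}
and let $\Phi=4n^2\Phi_1+\Phi_2$. A configuration is \emph{legal} if $\Phi_1=\Phi_2=0$.

\medskip
{\bf Theorem 5:} $\Phi\ge1$ on every illegal configuration. Join two legal configurations when they differ in one spin, and put $L=2T-5$. The resulting graph consists of the following pieces.
\begin{itemize}
\item For each $t\in\{0,T\}$ and $q\in Q$ there is a \emph{hub} $(t,q)$. It is the Cartesian product of $m$ paths $0$--blank--$1$, one for each label cell. Its vertices with no blank label cell are the \emph{exits} $(t,q,\omega)$.
\item For each input string $z$ of the circuit there is a \emph{chain}. It is a path with two end vertices and inner vertices $1,\dots,L-1$. The two pointers are simultaneously occupied exactly at inner vertices $4$ and $5$, where they hold the fields $a,b$ of $z$.
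\item If $z=(q,\omega,0)$, the ends of its chain are joined to the exits $(0,q,\omega)$ and $(T,\Pi_\omega q,\omega)$ respectively. The other chains are isolated.
\end{itemize}

{\bf Proof:} We always have $|\Phi_2|\le(T+3)n\le3n^2$, so $\Phi_1\ge1$ implies $\Phi\ge1$. If $\Phi_1=0$, then the clock is valid, every cell is blank or holds one value, and all values are compatible. In this case $\Phi_2$ counts the blank full cells, the occupied empty cells, and the nonzero ancillas at time $0$ or $T$. This proves the first claim.

For each $t$, the compatible assignments of values to $F_t$ correspond one to one with the inputs $z$. There are three cases. Between gates, $F_t$ has one segment of each wire and no constraints, and the circuit is reversible. During a gate, the gate cell and the segments of the other wires are arbitrary, and they fix all remaining values. During the first four steps, the input cells are arbitrary and fix the pointers.

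For $2\le t\le T-2$ there are thus two legal configurations for each $z$. They are $(z,t,-)$, which occupies $F_{t-1}$, and $(z,t,+)$, which occupies $F_t$. At $t=1$ and $t=T-1$ there is one for each $z$. At $t=0$ and $t=T$ the legal configurations are the hub vertices.

Flipping a cell bit changes the occupation of that cell, so it is legal only in a free cell. Such flips give the hub edges and the edges $(z,t,-)\sim(z,t,+)$. A legal flip of a clock bit changes $t$ by one and leaves the cells unchanged. Consecutive steps act on different cells, so between inner vertices this gives only $(z,t,+)\sim(z,t+1,-)$. Clock flips also attach the two end vertices, at times $1$ and $T-1$. They join an end vertex to an exit exactly when the ancillas are zero.

There are $2(T-3)=L-1$ inner vertices. Both pointers are occupied only at $(z,3,+)$ and $(z,4,-)$, which are the fourth and the fifth. $\square$

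\medskip
{\bf Notation 7:} Let $c_0>0$ be a sufficiently small absolute constant, and set
\begin{equation}
\zeta=\frac{c_0\,\epsilon}{n^5\Lambda},\quad \delta=\zeta^2,\quad \rho=\frac{9L-41}{L^2},\quad g=\frac{L\rho\zeta}{\Lambda},\quad \kappa=\frac{g\delta^4}{8K^2L},\quad \Omega=\frac{K^2}{g}.
\label{eq:par}
\end{equation}
Since $15\le L\le2n$, we have $5\le L\rho\le9$. Hence $g\le1/\Lambda$ and $\Omega\ge4\Lambda$. Define
\begin{equation}
\begin{aligned}
V={}&\sum_{t\in\{0,T\}}\chi_t\Big[\delta^2+\sum_{c\in\mathcal L_t}\Big(\delta\,o_c+\frac2\delta(1-o_c)\Big)\Big]
+\frac{\chi_1+\chi_{T-1}}{\delta^2}\\
&+2\sum_{t=2}^{T-2}\chi_t+\frac\zeta\Lambda\sum_{a,b}w_{ab}\,y_{\mathsf A,a}\,y_{\mathsf B,b},
\end{aligned}
\end{equation}
and finally
\begin{equation}
H_P=\delta^{-6}\Phi+V-b_0,\qquad b_0=\delta^4\Big(\frac m2-\frac{L-1}L-\frac3{8L}\Big).
\label{eq:HP}
\end{equation}
Every term has degree at most two in the bits, so $H_P$ has the form (\ref{eq:HI}). Only the last term of $V$ depends on the integrals.

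\subsection*{Spectrum of the Transformed Hamiltonian}

We remove, in turn, the illegal configurations, the chains and the excited states of the hubs. Each removal uses the following quantitative form of the standard Schur complement method.

\medskip
{\bf Theorem 6:} Let $\mathsf H=\begin{pmatrix}A&B^T\\B&D\end{pmatrix}$ be real symmetric, with $D\ge\gamma>0$ and $\|D^{-1}B\|\le\theta$. Put $S=A-B^TD^{-1}B$.
\begin{itemize}
\item[(a)] If the $k$th lowest eigenvalue $e$ of $S$ is at most $\gamma/2$, then the $k$th lowest eigenvalue of $\mathsf H$ is within $2\theta^2|e|$ of $e$.
\item[(b)] For matrices $X$ and $\hat A$ of suitable sizes, $X'=\begin{pmatrix}X\\-D^{-1}BX\end{pmatrix}$ is within $\theta\|X\|$ of $\begin{pmatrix}X\\0\end{pmatrix}$, and
\[
\|\mathsf HX'-X'\hat A\|\le\|SX-X\hat A\|+\theta\|X\|\,\|\hat A\| .
\]
\end{itemize}

{\bf Proof:} For $\lambda\le\gamma/2$, the matrix $\mathsf H-\lambda$ is congruent to the direct sum of $D-\lambda>0$ and
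\[
A-\lambda-B^T(D-\lambda)^{-1}B=S-\lambda(1+N_\lambda),\qquad N_\lambda=B^TD^{-1}(D-\lambda)^{-1}B .
\]
Since $0<D(D-\lambda)^{-1}\le2$, we have $0\le N_\lambda\le2\theta^2$. Let $e_-\le e_+$ be the two numbers $e$ and $e/(1+2\theta^2)$. For either sign of $e$,
\[
e_-(1+N_{e_-})\le e\le e_+(1+N_{e_+}).
\]
By the min-max principle and Sylvester's law of inertia, $\mathsf H$ has at most $k-1$ eigenvalues below $e_-$, and at least $k$ not exceeding $e_+$. This proves (a). Part (b) follows from $\mathsf HX'=\begin{pmatrix}SX\\0\end{pmatrix}$. $\square$

\medskip
{\bf Theorem 7 (main result):} Let $H$ be as in (\ref{eq:H}), let $0<\epsilon\le\Lambda$, and let $H_I=-\sum_i\sigma_x^i+H_P$ with $H_P$ given by (\ref{eq:HP}).
\begin{itemize}
\item[(i)] The eigenvalues of $H_I$ satisfy (\ref{eq:main}).
\item[(ii)] There is an isometry $\mathcal V$, independent of the integrals, such that for all real $t$
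\[
\|e^{-itH_I/\kappa}\,\mathcal V-\mathcal V e^{-itH}\|\le\epsilon\,(|t|+1/\Lambda).
\]
\item[(iii)] The number of spins is $O(M^2)$ and depends only on $M$. The coefficients of $H_P$ are affine in the integrals and computable in polynomial time. They, $1/(\kappa\Lambda)$ and $\Omega/\Lambda$ are bounded by a polynomial in $M$ and $\Lambda/\epsilon$.
\end{itemize}

{\bf Proof:} Part (iii) is read off from the construction. The largest scale is $\delta^{-6}=O((n^5\Lambda/\epsilon)^{12})$, multiplied by the polynomially bounded coefficients of $\Phi$.

In the rest of the proof, $O(\cdot)$ bounds operator norms, with absolute constants independent of $c_0$. We repeatedly use $\zeta\le c_0n^{-5}$ and $\delta\le c_0^2n^{-10}$. We work with $H_I+b_0$.

\medskip
{\bf The illegal configurations.} On the whole spin space, $\|V\|=O(\delta^{-2})$ and $\|\sum_i\sigma_x^i\|=n$. By Theorem 5, the illegal block satisfies $D\ge\delta^{-6}/2$. The off-diagonal block has norm at most $n$, so we may take $\theta=2n\delta^6$. The Schur complement is
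\begin{equation}
S_1=H_{\rm leg}+O(n^2\delta^6),
\label{eq:S1}
\end{equation}
where $H_{\rm leg}$ is $V$ minus the adjacency matrix of the graph in Theorem 5.

On the hubs, $H_{\rm leg}$ equals $\delta^2+H_{\rm hub}$. Here $H_{\rm hub}$ is the sum, over the $m$ label cells, of
\begin{equation}
\begin{pmatrix}\delta&-1&0\\-1&2/\delta&-1\\0&-1&\delta\end{pmatrix}
\label{eq:cell}
\end{equation}
in the basis $(0,\text{blank},1)$. On a chain, the two ends have diagonal entry $\delta^{-2}$, and the inner block is $\Delta+\nu\Theta$. The matrix $\Delta$ has size $L-1$, with $2$ on the diagonal and $-1$ beside it. The matrix $\Theta$ projects on vertices $4$ and $5$, and $\nu=\zeta w_{ab}/\Lambda$, so $|\nu|\le\zeta$.

\medskip
{\bf The chains.} The standard formulas for a path are
\[
\Delta\ge4\sin^2\frac{\pi}{2L}\ge\frac4{L^2},\qquad (\Delta^{-1})_{ij}=\frac{i(L-j)}L\quad(i\le j).
\]
Thus $\Delta+\nu\Theta\ge3/L^2$. Since $\delta^{-2}\ge2$, the block of a whole chain is at least $4/(L+2)^2-\zeta\ge1/L^2$. This holds for the isolated chains as well.

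Let $C$ be the $2\times2$ submatrix of $(\Delta+\nu\Theta)^{-1}$ on vertices $1$ and $L-1$. We use the identity
\[
(\Delta+\nu\Theta)^{-1}=\Delta^{-1}-\nu\Delta^{-1}\Theta\Delta^{-1}+\nu^2\Delta^{-1}\Theta(\Delta+\nu\Theta)^{-1}\Theta\Delta^{-1}.
\]
The first and last columns of $\Delta^{-1}$ have entries in $[0,1]$. Therefore
\begin{equation}
C=\frac1L\begin{pmatrix}L-1&1\\1&L-1\end{pmatrix}-\nu\begin{pmatrix}\rho'&\rho\\\rho&\rho''\end{pmatrix}+O(L^2\zeta^2).
\label{eq:C}
\end{equation}
Here $\rho',\rho''\in[0,2]$ depend only on $L$, and $\rho=\sum_{j=4,5}j(L-j)/L^2$ agrees with (\ref{eq:par}). In particular, $C=O(1)$.

The inverse of the whole chain block, restricted to its two ends, is
\[
G=(\delta^{-2}-C)^{-1}=\delta^2+\delta^4C+O(\delta^6).
\]
The inner entries of the same two columns form a matrix of norm at most $\|(\Delta+\nu\Theta)^{-1}\|\,\|G\|=O(L^2\delta^2)$. Each $\Pi_\omega$ is a permutation, so every exit is attached to exactly one chain. The contributions of different chains thus form a direct sum. We may remove all the chains with $\gamma=1/L^2$ and $\theta=O(n^2\delta^2)$. The Schur complement of $H_{\rm leg}$ is
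\begin{equation}
S_2=H_{\rm hub}+Y,\qquad Y=\delta^2(1-\mathcal P_{\rm ex})-\delta^4\mathcal C+O(\delta^6).
\end{equation}
Here $\mathcal P_{\rm ex}$ projects on the exits, and $\mathcal C$ is the direct sum of the matrices $C$ on the pairs of exits $(0,q,\omega)$, $(T,\Pi_\omega q,\omega)$.

\medskip
{\bf The excited hub states.} The matrix (\ref{eq:cell}) has eigenvalues $0$, $\delta$ and $\delta+2/\delta$. Its ground state is $\phi=(1,\delta,1)/\sqrt{2+\delta^2}$. So $H_{\rm hub}$ has gap $\delta$, and its kernel has the basis $\ket{t,q}\otimes\phi^{\otimes m}$, with $t\in\{0,T\}$ and $q\in Q$. Let $\mathcal P_0$ project on this kernel. The state $\phi^{\otimes m}$ has the same amplitude $\sqrt{p\,2^{-m}}$ on every exit, where
\[
p=(1+\delta^2/2)^{-m}=1-m\delta^2/2+O(m^2\delta^4).
\]
We have $\|Y\|=O(\delta^2)$, so the block of $S_2$ complementary to $\mathcal P_0$ is at least $\delta/2$. Also,
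\[
\|Y\mathcal P_0\|\le\delta^2\sqrt{1-p}+O(\delta^4)=O(\sqrt m\,\delta^3).
\]
We may therefore remove that block with $\theta=O(\sqrt m\,\delta^2)$, and obtain $S_3=\mathcal P_0Y\mathcal P_0+O(m\delta^5)$.

Write $\mathcal P_0\mathcal C\mathcal P_0$ as a $2\times2$ block matrix in $t\in\{0,T\}$. Its diagonal blocks are the scalars $p\,\E_\omega C_{11}$ and $p\,\E_\omega C_{22}$. In these, the term of (\ref{eq:C}) linear in $\nu$ averages to zero by (\ref{eq:w}). Its upper right block sends $f$ to the function $q\mapsto p\,\E_\omega C_{12}\,f(\Pi_\omega q)$. By (\ref{eq:C}) and (\ref{eq:par}),
\[
C_{12}=\frac{1-gw_{ab}}L+O(n^2\delta).
\]
Permutation matrices have norm one, so this block is $pW/L+O(n^2\delta)$. Adding $\mathcal P_0\,\delta^2(1-\mathcal P_{\rm ex})\,\mathcal P_0=\delta^2(1-p)\mathcal P_0$ and expanding $p$, we find
\begin{equation}
S_3=b_0+\frac{\delta^4}L\left[\frac38-\begin{pmatrix}0&W\\W^T&0\end{pmatrix}\right]+O(n^2\delta^5).
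\label{eq:S3}
\end{equation}

\medskip
{\bf The eigenvalues.} The eigenvalues of the block matrix in (\ref{eq:S3}) are plus and minus the singular values of $W$. Note that $\delta^4/(8L)=\kappa\Omega$. By Theorem 3, the middle term of (\ref{eq:S3}) has the eigenvalues
\[
-5\kappa\Omega,\quad\kappa E_1,\ \dots,\ \kappa E_{2^M}
\]
in increasing order, followed by numbers that are at least $\kappa\Omega$.

All eigenvalues of $S_3$ are $O(n\delta^4)$, which is below $\gamma/2$ in each of the three removals. In each removal $\theta=O(n^2\delta^2)$. We apply Theorem 6(a) three times, in reverse order, and each application moves an eigenvalue by $O(n^5\delta^8)$. Weyl's inequality covers the remainders in (\ref{eq:S1}) and (\ref{eq:S3}). Hence the lowest $2|Q|$ eigenvalues of $H_I$ agree, in order, with the list above up to $O(n^2\delta^5)$.

Finally, $\kappa\Lambda=\rho\zeta\delta^4/(8K^2)\ge\zeta\delta^4/(4n^3)$, so
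\begin{equation}
\frac{n^2\delta^5}{\kappa}\le\frac{4n^5\delta\Lambda}{\zeta}=4c_0\,\epsilon .
\label{eq:err}
\end{equation}
A small enough $c_0$ gives (i).

\medskip
{\bf The states.} Define
\[
\mathcal V\psi=\frac{\ket{0}+\ket{T}}{\sqrt2}\otimes\enc\psi\otimes\phi^{\otimes m},\qquad \hat A=b_0+\kappa H .
\]
Then $\|\hat A\|=O(n\delta^4)$. Equations (\ref{eq:exact}) and (\ref{eq:S3}) give $\|S_3\mathcal V-\mathcal V\hat A\|=O(n^2\delta^5)$. Three applications of Theorem 6(b), together with (\ref{eq:S1}), produce a matrix $X$ with
\[
\|X-\mathcal V\|=O(n^2\delta^2),\qquad \|H_IX-\kappa XH\|=O(n^2\delta^5).
\]
By Duhamel's formula, $\|e^{-itH_I/\kappa}X-Xe^{-itH}\|\le|t|\,\|H_IX-\kappa XH\|/\kappa$. By (\ref{eq:err}), this is at most $\epsilon|t|$ for small $c_0$. Replacing $X$ by $\mathcal V$ adds at most $2\|X-\mathcal V\|\le\epsilon/\Lambda$. This proves (ii). $\square$

\subsection*{Mapping the Hamiltonian to a Classical Ising Model}

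Suzuki's correspondence \cite{Suzuki} replaces the transverse field by an extra direction. Consider layers $s^{(j)}\in\{\pm1\}^n$ of classical spins, with the 2-local energy (in units of the temperature)
\begin{equation}
\sum_j\Big[\beta H_P(s^{(j)})-J_\perp\sum_{i=1}^ns_i^{(j)}s_i^{(j+1)}\Big],\qquad e^{-2J_\perp}=\tanh\beta .
\end{equation}
Define the correlation length $\xi_c$ by $1/\xi_c=\ln(t_0/t_1)$, where $t_0\ge t_1$ are the two largest eigenvalues of the transfer matrix. Let $\mathcal B$ be $n$ plus the sum of the absolute values of the coefficients of $H_P$.

\medskip
{\bf Theorem 8:} For $\beta=c_1\kappa\epsilon/\mathcal B^2$, where $c_1$ is a small absolute constant,
\[
\Big|\frac1{\beta\kappa\,\xi_c}-5\Omega-E_1\Big|\le3\epsilon .
\]

{\bf Proof:} The transfer matrix is a positive multiple of the symmetric matrix
\[
e^{-\beta H_P/2}\,e^{\beta\sum_i\sigma_x^i}\,e^{-\beta H_P/2}=1-\beta H_I+O(\beta^2\mathcal B^2).
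\]
Weyl's inequality gives $\ln(t_0/t_1)=\beta(\lambda_1-\lambda_0)+O(\beta^2\mathcal B^2)$. Divide by $\beta\kappa$ and use (\ref{eq:gap}). $\square$

\subsection*{Limits on Other Mappings}

We first show that the improvement in size over \cite{XBK} is exponential. A configuration of that method encodes a signed sum of $r$ computational basis states. Under the Jordan--Wigner or Bravyi--Kitaev transformation, these are Slater determinants. The energy returned is the Rayleigh quotient of one such sum.

\medskip
{\bf Theorem 9:} Let $H$ consist of $M/4$ copies of $-(a_1^\dagger a_2^\dagger a_4a_3+{\rm h.c.})$ on disjoint sets of orbitals. A superposition of $r$ determinants of these orbitals with energy at most $E_1+\frac12$ must have $r\ge2^{M/4-1}$.

{\bf Proof:} One copy has eigenvalues $-1$, $0$ and $1$. Its ground state is unique and is an equal superposition of two determinants. So $H$ has gap $1$, and each determinant has weight at most $2^{-M/4}$ in its ground state. By the Cauchy--Schwarz inequality, a unit vector on $r$ determinants has squared overlap at most $r2^{-M/4}$ with the ground state. Its energy is thus at least $E_1+1-r2^{-M/4}$. $\square$

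\medskip
In the next theorem, coefficients are polynomially bounded and energies are required to inverse polynomial precision. A mapping is \emph{efficient} if it runs in classical polynomial time and makes the chosen level equal to $E_1$, to that precision, after a known shift and a known positive rescaling by at most a polynomial factor. We use three published results.
\begin{itemize}
\item The ground energy of a Fermi--Hubbard Hamiltonian with real coefficients, at fixed particle number, is QMA-hard \cite[Theorem 2]{OGorman}.
\item The ground energy problem for stoquastic local Hamiltonians, including transverse-field Ising models, is in AM \cite{BDOT}.
\item For fixed $k$, deciding whether the $k$th level of a local Hamiltonian is below one threshold or above another is in QMA \cite{JGL}.
\end{itemize}

{\bf Theorem 10:} For Hamiltonians of the form (\ref{eq:HI}), estimating $\lambda_1$ is QMA-complete and estimating $\lambda_1-\lambda_0$ is QMA-hard. An efficient mapping of (\ref{eq:H}) to the ground level of a transverse-field Ising model implies QMA $\subseteq$ AM. An efficient mapping to the $k$th level of a classical Ising model, with $k$ polynomially bounded, implies QMA $\subseteq$ NP.

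{\bf Proof:} A Hubbard Hamiltonian with the particle number penalty of the main text has the form (\ref{eq:H}), up to a constant, with polynomial $\Lambda$. So estimating $E_1$ is QMA-hard. Theorem 7, with $\epsilon$ at most a tenth of the promise gap, reduces this problem both to $\lambda_1$ and to $\lambda_1-\lambda_0$. The problem for $\lambda_1$ is in QMA by the third result above. The claim about AM follows from the second. For a classical Ising model, a list of $k$ distinct configurations below a threshold certifies that the $k$th level is below it, which gives the claim about NP. $\square$

\medskip
{\bf Theorem 11:} Let $M\ge4$ and $\epsilon\le\Lambda/M^4$. Suppose that the coefficients of an Ising model on $n$ spins, with arbitrary transverse fields, are affine functions of the integrals. Suppose also that they determine $E_1$ to within $\epsilon$ for every Hamiltonian (\ref{eq:H}). Then
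\[
\frac{n(n+3)}2+1\ge\binom M4,\qquad\text{so that}\qquad n\ge\big(1-o(1)\big)\frac{M^2}{\sqrt{12}} .
\]

{\bf Proof:} The Ising model has $n(n+3)/2+1$ coefficients, counting the constant. Consider the family
\[
H=\sum_{i<j<k<l}c_{ijkl}\,(a_i^\dagger a_j^\dagger a_ka_l+{\rm h.c.}),
\]
which has $\binom M4$ real parameters. If the inequality fails, some nonzero $c$ lies in the kernel of the linear part of the mapping. Scale it so that $2\sum|c_{ijkl}|=\Lambda$. Then $H$ and the zero Hamiltonian both satisfy (\ref{eq:H}), and they are mapped to the same Ising model.

Some coefficient has $|c_{ijkl}|\ge12\Lambda/M^4$. On the span of the two-electron determinants $\{i,j\}$ and $\{k,l\}$, the matrix of $H$ has zero diagonal and off-diagonal entry $\pm c_{ijkl}$. Hence $E_1\le-12\Lambda/M^4<-2\epsilon$, whereas the zero Hamiltonian has $E_1=0$. No single number is within $\epsilon$ of both. $\square$

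\medskip
The $O(M^2)$ spins of Theorem 7 are therefore optimal, up to a constant factor, among affine mappings of the Hamiltonians (\ref{eq:H}).

\end{document}
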